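\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\mf}{\mathfrak}
\newcommand{\bb}{\mathbf}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\q}{\mf q}
\newcommand{\p}{\mf p}
\newcommand{\n}{\mf n}
\newcommand{\m}{\mf m}
\newcommand{\s}{\mf s}
\newcommand{\z}{\mf z}
\newcommand{\lv}{\mf l}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\title[On maximal left invariant $CR$ structures]{On maximal left invariant $CR$ structures on real reductive Lie groups}
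\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study left invariant $CR$ structures of maximal $CR$ dimension on real reductive Lie groups, with no regularity assumption. We classify them on all groups of inner type, finding a non solvable family that had been missed even in the compact case. On an arbitrary group they are induced from Levi subalgebras whose semisimple rank is bounded in terms of the fundamental rank. We also classify the left invariant complex structures on all $\bb{SO}(p,q)$, and show that the problem is wild for the series $\bb{SL}(n,\R)$, $\bb{SL}(n,\mathbb H)$ and for the complex classical groups.
\end{abstract}

\maketitle

\section*{Introduction}

A left invariant $CR$ structure on a real Lie group with Lie algebra $\g_0$ is given by a subalgebra $\q$ of the complexification $\g$ with $\q\cap\bar\q=0$. It is \emph{maximal} when the codimension $\ep$ of $\q+\bar\q$ is $0$ or $1$, that is, when it is complex or of hypersurface type. For reductive $\g_0$, it is \emph{regular} when a Cartan subalgebra of $\g_0$ normalizes $\q$.

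Snow \cite{Sn} classified the regular complex structures, and proved that there are no others on groups of inner type. Charbonnel and Ouna\"ies Khalgui \cite{CK} studied maximal $CR$ structures on compact groups. Altomani, Medori and Nacinovich \cite[\S5]{AMN} classified the regular maximal $CR$ structures on all real semisimple groups, and left the non regular ones open. Complete lists are known for $\bb{SL}(2,\R)$ (see \cite{BJ}), for $\bb{SL}(3,\R)$ \cite{Sa} and, by recent work of Kwong and Mainenti, for $\bb{SL}(2,\C)$ \cite{KM}. Non regular complex structures on $\bb{SL}(2m-1,\R)$ were constructed in \cite{FGM}. In this paper we drop the regularity assumption.

The first section contains the tools. The basic remark is that the conjugacy classes of subalgebras of $\g$ containing a maximal $CR$ structure depend only on the inner class of the real form.

In \S\ref{sec:inner} we classify all maximal $CR$ structures on groups of inner type (Theorem~\ref{thm:inner}). There are three families. For compact groups the first two are those of \cite{CK}, while the third consists of non solvable subalgebras. The main theorem of \cite{CK}, which is also used in \cite{JJNW}, asserts that the first two families are exhaustive, and therefore has to be corrected. Example~\ref{ex:u3} is a counterexample on $\bb U(3)$ that can be checked by hand.

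In \S\ref{sec:red} the group is arbitrary. Let $\delta$ be its fundamental rank, the difference between the rank of $\g_0$ and that of a maximal compactly embedded subalgebra. We prove that every maximal $CR$ structure is induced from a Levi subalgebra of semisimple rank at most $9\delta+6\ep$ (Theorem~\ref{thm:red}). Snow's regularity theorem is the case $\delta=\ep=0$. The bound is not optimal, but it cannot be lowered below $3\delta+2\ep$.

The last section is devoted to groups of outer type. We list the complex structures on $\bb{SO}(p,q)$ for odd $p,q$ (Theorem~\ref{thm:so}); the case $(3,1)$ is that of \cite{KM}. A list for all groups cannot be expected, since it would contain a classification of pairs of matrices up to similarity (Theorem~\ref{thm:wild}). Outside the wild series, the simple algebras for which we obtain only the reduction of \S\ref{sec:red} are the odd dimensional $\mf{so}(p,q)$ with $p,q$ odd, the two outer forms of $\mathrm E_6$, and the complex exceptional algebras.

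\section{Maximal $CR$ structures, induction, generic position}

\subsection{Notation}
Let $\bb G$ be a connected complex reductive algebraic group of rank $\ell$, with a real structure $\sigma$, and let $\bb G_0$ be the identity component of its group of real points. Every real reductive Lie algebra is obtained in this way, with a $\bb G_0$ having compact center. We also allow noncompact centers, because they occur in Levi subgroups. Lie algebras are denoted by the corresponding gothic letters, and centers by $\z(\cdot)$. We write $\bar Z=\sigma Z$, and $\mf a_0=\mf a\cap\g_0$ for a $\sigma$-stable $\mf a$. The \emph{conjugates} of a subalgebra are its images under $\Ad(\bb G)$. Let $\ep\in\{0,1\}$ be the parity of $\ell$, which is also that of $\dim\g$.

\begin{dfn}
A \emph{maximal $CR$ structure} on $\g_0$ is a complex subalgebra $\q\subset\g$ with $\q\cap\bar\q=0$ and $\codim(\q+\bar\q)=\ep$.
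\end{dfn}

For an algebraic subgroup $\bb H$, the complex codimension of $\h+\bar\h$ equals the real codimension of the $\bb G_0$-orbit of the base point in $\bb G/\bb H$.

We recall some standard facts (see \cite{Kn,Wo}). Call a Borel subalgebra $\mf b$ \emph{adapted} if $\mf b+\bar{\mf b}=\g$. These form a dense open subset of the flag variety. For an adapted $\mf b$, the intersection $\mf t=\mf b\cap\bar{\mf b}$ is a Cartan subalgebra and $\mf t_0$ is maximally compact. The map $\nu\alpha=-\bar\alpha$ is an involution of the set $\Pi$ of simple roots, and its action on the Dynkin diagram does not depend on $\mf b$. There is a compact real structure $\tau$, with fixed group $\bb K$, which commutes with $\sigma$ and preserves $\mf t$. The \emph{fundamental rank} is
\[
\delta=\ell-\dim(\mf t_0\cap\mf k).
\]
The involution $\nu$ has at most $\delta$ orbits with two elements. If $\delta=0$, then $\sigma\tau$ is an inner automorphism, and $\bb G_0$ is said to be of \emph{inner type}.

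We write $\g^\alpha$ for the root spaces, $H_\alpha$ for the coroots, and $\s_\alpha=\g^\alpha\oplus\C H_\alpha\oplus\g^{-\alpha}$. For $I\subset\Pi$, let $\p_I=\lv_I\oplus\n_I\supset\mf b$ be the parabolic subalgebra whose Levi factor has simple roots $I$. A parabolic subalgebra $\p$ with $\p+\bar\p=\g$ contains an adapted Borel subalgebra. It is then some $\p_I$, and $\lv_{I\cap\nu I}$ is a $\sigma$-stable reductive Levi factor of $\p\cap\bar\p$, with the same $\ell$ and $\delta$ as $\g$. The nilradical of $\p$ is always denoted by $\n$.

\subsection{Induced structures}
Call a parabolic subalgebra \emph{balanced} if it is conjugate to a $\p_I$ with $\nu I=I$.

\begin{lem}\label{lem:ind}
Let $\p$ be balanced, with $\p+\bar\p=\g$, and set $\lv=\p\cap\bar\p$.
\begin{enumerate}
\item If $\q\subset\p$ is a maximal $CR$ structure on $\g_0$, then $\q\cap\lv$ is one on $\lv_0$, and $\q+\lv=\p$.
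\item If $\q'$ is a maximal $CR$ structure on $\lv_0$, then $\q'\oplus\n$ is one on $\g_0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\p=\lv\oplus\n$ and $\dim\g=\dim\lv+2\dim\n$. Hence $\dim(\q\cap\lv)\ge\dim\q-\dim\n=[\frac12\dim\lv]$. Equality holds because $\q\cap\bar\q=0$, and this gives (1). Statement (2) follows from $\p\cap\g_0=\lv_0$.
\end{proof}

We say that $\q'\oplus\n$ is \emph{induced} from $\lv_0$. A maximal $CR$ structure $\q$ is induced as soon as
\begin{equation}\label{eq:ind}
\n\subset\q\subset\p\quad\text{for a balanced }\p.
\end{equation}
Indeed, the orthogonal of $\p+\bar\p$ for a nondegenerate invariant form is then $\n\cap\bar\n=0$. Note that \eqref{eq:ind} is invariant under $\Ad(\bb G)$.

There is a least $\p$ satisfying \eqref{eq:ind}. For if $\p$ and $\p'$ both do, then $\p\cap\p'=(\p\cap\p')+\n$ is parabolic. It is balanced, and its nilradical $\n+\n'$ lies in $\q$.

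\subsection{Generic position}
For a subalgebra $\h$ of $\g$, set
\[
c(\h)=\min_{x\in\bb G}\codim\big(\h+\Ad(x)\bar\h\big).
\]

\begin{lem}\label{lem:gen}
Let $\sigma'$ be a real structure such that $\sigma'\sigma$ is inner, for instance $\sigma'=\sigma$. Every conjugate $\h'=\Ad(g)\h$ satisfies $\codim(\h'+\sigma'\h')\ge c(\h)$, with equality for $g$ in a dense open subset of $\bb G$.
\end{lem}
\begin{proof}
Since $\sigma'\h$ is conjugate to $\bar\h$, the minimum of $\codim(\h+\Ad(x)\sigma'\h)$ is $c(\h)$. It is attained on a Zariski open set $\Omega$. The codimension of $\h'+\sigma'\h'$ is the value at $x=g^{-1}\sigma'(g)$. These elements $x$ include $\exp(i\g^{\sigma'})$, which is Zariski dense. Thus the $g$ with $x\notin\Omega$ form a proper real analytic subset.
\end{proof}

Consequently, a generic conjugate of a maximal $CR$ structure for $\sigma$ is a maximal $CR$ structure for $\sigma'$. If a parabolic subalgebra $\p$ is conjugated along with it, we may also require that $\p+\sigma'\p=\g$.

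\subsection{Algebraic hulls}
The \emph{hull} of $\q$ is the smallest algebraic subgroup $\bb H$ with $\q\subset\h$. It is connected, and $[\h,\h]=[\q,\q]$ by a theorem of Chevalley (see \cite[\S7]{Bo}). So, for a maximal $CR$ structure,
\begin{equation}\label{eq:hull}
\mf d:=[\h,\h]\subset\q\subset\h,\qquad \mf d\cap\bar{\mf d}=0,\qquad \codim(\h+\bar\h)\le\ep .
\end{equation}
In particular $\bb H$ normalizes $\q$, and $\h\cap\bar\h$ is abelian.

Let $\bb H=\bb R\ltimes\bb U$ be a connected algebraic subgroup, with $\bb R$ reductive and $\bb U$ unipotent, and put $\s=[\mf r,\mf r]$. Let $\bb P$ be minimal among the parabolic subgroups containing $\bb H$. For a suitable Levi decomposition $\bb P=\bb L\ltimes\bb N$,
\begin{equation}\label{eq:min}
\begin{gathered}
\mf u\subset\n,\qquad\mf r\subset\lv,\qquad\z(\mf r)\subset\z(\lv),\\
\s\text{ lies in no proper parabolic subalgebra of }\lv .
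\end{gathered}
\end{equation}
Indeed, the image of $\bb H$ in $\bb P/\bb N$ lies in no proper parabolic subgroup. Hence it is reductive \cite{BT} and centralizes no noncentral torus. Moreover, every reductive subgroup of an algebraic group lies in a Levi factor \cite{Mo}.

We shall also need a fact about compact linear groups.

\begin{lem}\label{lem:sphere}
Let a compact Lie group $\bb M$ act orthogonally on $W$, with an orbit $\bb Mw$ of codimension $c\le1$. Let $\bb M'$ be a closed normal subgroup in which $w$ has finite stabilizer. Then $\rk\bb M'\le c$. If moreover $\bb M$ is connected and $\bb M'=[\bb M,\bb M]\ne1$, then $\m'\simeq\mf{su}(2)$ and $W\simeq\C^2$ as an $\m'$-module.
\end{lem}
\begin{proof}
If $c=0$, then $W=0$. If $\dim W\le1$, then $\bb M'$ is finite. Otherwise $\bb Mw$ is a whole sphere, so every nonzero vector has finite stabilizer in $\bb M'$. A torus acting in this way has dimension at most one and, if nontrivial, has no zero weight. In the last statement we thus get $\m'\simeq\mf{su}(2)$, and $\dim W$ is a multiple of $4$. As $W$ is $\bb M$-irreducible, the center of $\bb M$ acts through a group of dimension at most one. Hence $\dim W-1\le4$.
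\end{proof}

\section{Maximal $CR$ structures on groups of inner type}\label{sec:inner}

\subsection{Three families}
In this subsection $\delta$ is arbitrary. For simple roots $\alpha,\beta$ with $\alpha(H_\beta)=-1$, put
\[
\mf u_{\alpha,\beta}=\sum_{\mu>0,\ \mu\ne\alpha,\,\beta,\,\alpha+\beta}\g^\mu,\qquad
\h_{\alpha,\beta}=(\mf t+\s_\beta)\oplus\mf u_{\alpha,\beta}.
\]
Then $\mf u_{\alpha,\beta}$ is an ideal of $\p_\beta$ containing $[\n_\beta,\n_\beta]$. Its complement $\g^\alpha\oplus\g^{\alpha+\beta}$ in $\n_\beta$ is an irreducible $\lv_\beta$-module.

\begin{dfn}\label{def:types}
Fix an adapted Borel subalgebra and a subspace $\m\subset\mf t$ with $\dim\m=[\ell/2]$ and $\m\cap\bar\m=0$. The subalgebras of \emph{types} 0, I, II are
\begin{align*}
&(0)&&\q=\m\oplus\n_\emptyset,\\
&(\mathrm I)&&\q=\m\oplus\C(Y+X)\oplus\n_\alpha,\\
&(\mathrm{II})&&\q=e^{\ad X}\big(\m\oplus\s_\beta\oplus\mf u_{\alpha,\beta}\big).
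\end{align*}
Here $\alpha$ is a simple root with $\alpha(\m)=0$, $X\in\g^\alpha\setminus\{0\}$, $Y\in\mf t\setminus\m$, and $\beta$ is a simple root with $\nu\beta=\beta$ and $\alpha(H_\beta)=-1$.
\end{dfn}

\begin{prop}\label{prop:models}
These subalgebras are maximal $CR$ structures. Those of type $0$ are regular, and those of type $\mathrm I$ are not.
\end{prop}
\begin{proof}
All have dimension $[\ell/2]+\dim\n_\emptyset=[\frac12\dim\g]$. For types 0 and I we have $\q\cap\g_0\subset\mf b\cap\g_0=\mf t_0$ and $\q\cap\mf t=\m$, so $\q\cap\g_0=0$.

For type II, let $Z=e^{\ad X}(A+U)$ be real, with $A\in\m\oplus\s_\beta$ and $U\in\mf u_{\alpha,\beta}$. Then $Z\in\p_\beta\cap\bar\p_\beta=\lv_\beta$, while $Z\equiv A+[X,A]$ modulo $\mf u_{\alpha,\beta}$. Hence $Z=A$ and $[X,A]=0$. The centralizer of $X$ in $\lv_\beta$ is $\ker\alpha\oplus\g^{-\beta}$, and its real elements lie in $\ker\alpha$. Therefore $Z\in(\m\oplus\C H_\beta)\cap\ker\alpha=\m$, and $Z=0$.

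Type 0 is normalized by $\mf t$. A regular maximal $CR$ structure meets the $\sigma$-stable Cartan subalgebra normalizing it in dimension at most $[\ell/2]$. So it contains $\dim\n_\emptyset$ independent root vectors. In type I the nilpotent elements span only $\n_\alpha$.
\end{proof}

\begin{exam}\label{ex:u3}
In the complexification $\mf{gl}(3,\C)$ of $\mf u(3)$, let
\[
\q=\left\{\left.\begin{pmatrix}\lambda&\lambda-a&-b\\0&a&b\\0&c&d\end{pmatrix}\ \right|\ a+d=i\lambda\right\}.
\]
This is conjugate to the algebra of block diagonal matrices $\operatorname{diag}(\lambda,B)$ with $\operatorname{tr}B=i\lambda$. It is thus a subalgebra isomorphic to $\mf{gl}(2,\C)$, of dimension $4=[9/2]$. A skew-Hermitian element has $b=c=0$, $a=\lambda$, and $\lambda,d\in i\R$. Then $\lambda+d=i\lambda$ forces $\lambda=d=0$. So $\q$ is a non solvable maximal $CR$ structure on $\bb U(3)$. It induces one on $\bb{SU}(4)$.
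\end{exam}

\subsection{Solvable structures}

\begin{prop}\label{prop:solv}
If $\delta+\ep\le1$, every solvable maximal $CR$ structure $\q$ is of type $0$ or $\mathrm I$.
\end{prop}
\begin{proof}
Suppose first that $\q$ lies in an adapted $\mf b$. By Lemma~\ref{lem:ind}, $\m=\q\cap\mf t$ has dimension $[\ell/2]$, and $\q+\mf t=\mf b$. So $\m$ acts trivially on $\mf b/\q$, and $\g^\mu\subset\q$ for all $\mu>0$ with $\mu(\m)\ne0$. Let $E$ be the real span of the roots vanishing on $\m$. Its elements with $\bar\lambda=-\lambda$ form a subspace of codimension at most $\delta$, and they vanish on $\m+\bar\m$. Hence $\dim E\le\delta+\ep\le1$. If $\q$ is not of type 0, there is thus exactly one positive root $\alpha$ with $\g^\alpha\not\subset\q$, and $\alpha(\m)=0$. This root is simple because $\q$ is a subalgebra, and $\q+\mf t=\mf b$ shows that $\q$ is of type I.

If $\ep=0$, every Borel subalgebra containing $\q$ is adapted. Let $\ep=1$, $\delta=0$, with $\g$ not abelian. By Lemma~\ref{lem:gen} the first part applies to a conjugate of $\q$. By \eqref{eq:ind}, $\q$ is then induced from a Levi subalgebra of semisimple rank one, and we may assume $[\g,\g]=\mf{sl}(2,\C)$. It suffices to place the projection $\q'$ of $\q$ to $\mf{sl}(2,\C)$ in a Borel subalgebra that is not $\sigma$-stable. Note that $\dim(\q'+\bar\q')\ge2$. If $\q'$ is a line, it is therefore not $\sigma$-stable. It is the nilradical of a Borel subalgebra or the intersection of two, so one of these is not $\sigma$-stable. If $\q'$ is itself a Borel subalgebra, it is not $\sigma$-stable because $[\q',\q']=[\q,\q]\subset\q$.
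\end{proof}

\subsection{Classification}
The next lemma uses the slice argument familiar from the study of compact groups with hypersurface orbits (cf.\ \cite{Ak,AHR}). The spaces $\bb G/\bb H_{\alpha,\beta}$ are among those found by Akhiezer in \cite{Ak}.

\begin{lem}\label{lem:cpt}
Let $\bb H$ be a connected non solvable algebraic subgroup, and $\mf d=[\h,\h]$. Assume that $\codim(\h+\tau\h)\le1$ and $\mf d\cap\mf k=0$. Then $\h$ is conjugate to some $\h_{\alpha,\beta}$, and $\h'+\tau\h'\ne\g$ for every conjugate $\h'$ of $\h$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:gen} for $\tau$, a generic conjugate $\h'$ satisfies $[\h',\h']\cap\mf k=0$ and realizes the minimum $c\le1$ of $\codim(\h'+\tau\h')$. Now replace $\bb H$ by a conjugate, possibly not generic, for which the groups $\bb L$ and $\bb R$ of \eqref{eq:min} are $\tau$-stable. A subscript $c$ denotes intersection with $\bb K$ or $\mf k$. Then $\mf k+\p=\g$, $\mf k\cap\p=\lv_c$ and $\mf k\cap\h=\mf r_c$. So an $\bb R_c$-stable real complement $W$ of $\mf k+\h$ in $\g$ satisfies
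\[
W\simeq\lv_c/\mf r_c\oplus\n/\mf u .
\]
The $\bb K$-equivariant map $\bb K\times_{\bb R_c}W\to\bb G/\bb H$, $[k,w]\mapsto k\exp(w)\bb H$, is a local diffeomorphism near the zero section. Choose a small $w$ for which $\Ad(\exp w)\h$ is generic. The orbit $\bb R_cw$ has codimension $c$ in $W$. The centralizer of $w$ in $\s_c$ lies in $\mf k\cap\Ad(\exp w)\mf d=0$. By Lemma~\ref{lem:sphere}, $c=1$, $\s\simeq\mf{sl}(2,\C)$, and $W\simeq\C^2$ is irreducible under $\s_c$.

Suppose $W\simeq\lv_c/\mf r_c$. As $W$ has no trivial submodule, $\z(\lv)\subset\mf r$. Then $[\lv,\lv]$ is semisimple of dimension $7$, which is impossible. Hence $\mf r=\lv$, and $\p$ is conjugate to some $\p_\beta$. The subalgebra $\mf u$ is a sum of root spaces. Since $\n/\mf u$ is irreducible, $\mf u\supset[\n,\n]$. The roots missing from $\mf u$ therefore form a $\beta$-string $\alpha,\alpha+\beta$ with $\alpha$ simple.
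\end{proof}

\begin{thm}\label{thm:inner}
Let $\g_0$ be reductive of inner type. The maximal $CR$ structures on $\g_0$ are exactly the subalgebras of types $0$, $\mathrm I$, $\mathrm{II}$, and these types are mutually exclusive. If $\dim\g_0$ is even, only type $0$ occurs. If $\dim\g_0$ is odd, type $\mathrm I$ occurs if and only if $\g$ is not abelian, and type $\mathrm{II}$ if and only if $\g$ has a simple ideal of rank at least two.
\end{thm}
\begin{proof}
All roots are imaginary, so $\alpha(\m)=0$ means $\m\oplus\bar\m=\ker\alpha$. Such an $\m$ exists exactly when $\ell$ is odd. Every edge of the Dynkin diagram gives a pair with $\alpha(H_\beta)=-1$. By Propositions~\ref{prop:models} and \ref{prop:solv}, it remains to show that a non solvable maximal $\q$ is of type II.

By Lemmas~\ref{lem:gen} and \ref{lem:cpt}, its hull $\h$ is conjugate to some $\h_{\alpha,\beta}$, and $\h+\bar\h$ has codimension exactly one. Since $[\h_{\alpha,\beta},\h_{\alpha,\beta}]=\s_\beta\oplus\mf u_{\alpha,\beta}$, condition \eqref{eq:ind} holds for a conjugate of $\p_{\{\alpha,\beta\}}$. Structures of type II induce structures of type II. Intersecting with the Levi subalgebra, we may thus assume that $[\g,\g]$ has rank two.

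The algebraic subalgebra $\mf a=\h\cap\bar\h$ has dimension $2\dim\h-\dim\g+1=\ell-1$. It is toral, since its commutators and its nilpotent elements lie in $\mf d\cap\bar{\mf d}=0$. Let $\mf t_1\supset\mf a$ be a Cartan subalgebra of $\g$ contained in $\h$. As $\mf t_1\neq\mf a$, it is not $\sigma$-stable. For the moment we take roots with respect to $\mf t_1$, so that $\h=\h_{\alpha,\beta}$.

The centralizer of $\mf a$ is $\sigma$-stable, hence larger than $\mf t_1$. So $\mf a=\ker\mu$ for a root $\mu$, and $\s_\mu$ is $\sigma$-stable. Since $\h\cap\bar\h\cap\s_\mu=0$, neither $\mu$ nor $-\mu$ is a root of $\h$. Thus $\mu=\pm\alpha$ or $\pm(\alpha+\beta)$. Using the reflection in $\beta$, which preserves $\h$, we may assume $\mf a=\ker\alpha$.

Write $\mf a=\z(\g)\oplus\C Z$ with $Z\in[\g_0,\g_0]$. The eigenvalues of $\ad Z$ are integral multiples of $\beta(Z)$, and they are permuted by complex conjugation. So $\beta(Z)$ is real or imaginary. Let $r=-\beta(H_\alpha)$. The eigenspaces for $\pm\beta(Z)$ are the irreducible $\s_\alpha$-modules
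\[
V_\pm={\sum}_{j=0}^{r}\g^{\pm(\beta+j\alpha)} .
\]
The algebra $\mf d$ contains $\g^{-\beta}$ and all root spaces of $V_+$ except $\g^{\beta+\alpha}$. Suppose $\beta(Z)$ real. Then $\bar V_+=V_+$, and $\mf d\cap\bar{\mf d}=0$ gives $2r\le r+1$. So $r=1$, and $Z$ is an element of $\mf{su}(3)$ or $\mf{su}(2,1)$ with nonzero real eigenvalues $t,t,-2t$. This is impossible, since the spectrum must be invariant under $\lambda\mapsto-\bar\lambda$. Hence $\beta(Z)$ is imaginary, and $\bar V_-=V_+$.

The subalgebras $\mf b_\pm=\C H_\alpha\oplus\g^{\pm\alpha}$ are not both $\sigma$-stable, because $\mf t_1$ is not. If $\mf b_+$ is $\sigma$-stable, then $\sigma$ maps the highest weight line $\g^{-\beta}$ of $V_-$ to the highest weight line $\g^{\beta+r\alpha}$ of $V_+$. This line is then not in $\mf d$, so $r=1$. In that case $\h=\mf t_1+\s_\beta$, and we may replace $(\alpha,\beta)$ by $(-\alpha,-\beta)$. Thus we can always assume $\bar{\mf b}_+\ne\mf b_+$.

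Now $\mf t=\mf a\oplus(\mf b_+\cap\bar{\mf b}_+)$ is the complexification of a compact Cartan subalgebra, so all Borel subalgebras containing it are adapted. We have $\mf t_1=e^{\ad X}\mf t$ for a nonzero $X\in\g^\alpha$. Since $\h=\mf a\oplus\mf d$, we get $\q=\m\oplus\mf d$, where $\m=\q\cap\mf a$ has dimension $[\ell/2]$. Transporting the roots to $\mf t$ by $e^{-\ad X}$, which fixes $X$ and $\m$, puts $\q$ in the form (II).
\end{proof}

We also obtain the converse of Snow's theorem.

\begin{cor}
All maximal $CR$ structures on a real semisimple Lie algebra are regular if and only if it is of inner type and of even dimension.
\end{cor}
\begin{proof}
For inner type this follows from the theorem. Otherwise $\nu\alpha\ne\alpha$ for some simple root $\alpha$. Take a maximal $CR$ structure $\m'$ in the abelian algebra $\ker\alpha\cap\ker\bar\alpha$, and $Z\in\ker\alpha\setminus\ker\bar\alpha$. Then $\m=\m'\oplus\C Z$ yields a structure of type I.
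\end{proof}

\section{Reduction to Levi subalgebras of small rank}\label{sec:red}

\subsection{The rank of the hull}
The rank of an algebraic group, or of its Lie algebra, is the dimension of its maximal tori.

\begin{prop}\label{prop:rank}
Let $\bb H\subset\bb G$ be a connected algebraic subgroup, and $c=c(\h)$.
\begin{enumerate}
\item We have $\rk\h\ge\ell-\delta-c$.
\item Suppose $\bb H$ reductive and $c\le1$. If $\mf f$ is a semisimple ideal of $\h$ with $\mf f\cap\bar{\mf f}=0$, then $\rk\mf f\le\delta+c$.
\end{enumerate}
\end{prop}
\begin{proof}
Let first $\bb H$ be reductive. Conjugate it so that it is $\tau$-stable and $\mf t\cap\h$ is a Cartan subalgebra of $\h$. Set $\bb H_c=\bb H\cap\bb K$. The group $\bb H_c\times\sigma\bb H_c$ acts on $\bb K$ by left and right translations. The orbit of $k$ has the same codimension as $\h+\Ad(k)\bar\h$. As $\bb K$ is Zariski dense, generic orbits have codimension $c$.

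The isotropy group at the identity is $\bb M=\bb H_c\cap\sigma\bb H_c$. The slice $W$ is the orthogonal of $\h_c+\sigma\h_c$ in $\mf k$, for a scalar product invariant under $\bb K$ and $\sigma$. By the slice theorem, generic $\bb M$-orbits in $W$ have codimension $c$.

Let $E$ consist of the elements of $\mf t_0\cap\mf k$ orthogonal to $\mf t\cap\h_c$. Then $\dim E\ge\ell-\delta-\rk\h$. The space $E$ is orthogonal to $\h_c=(\mf t\cap\h_c)+[\mf t\cap\h_c,\h_c]$ and is fixed by $\sigma$, so $E\subset W$. The basic $\bb K$-invariant polynomials define an $\bb M$-invariant map on $W$ with finite fibers on $E$. Its generic rank is at least $\dim E$. Hence $c\ge\dim E$, which is (1).

For (2), let $\bb F$ be the subgroup with Lie algebra $\mf f$. Then $\bb M'=\bb F_c\cap\sigma\bb F_c$ is normal in $\bb M$. Its Lie algebra contains $\mf f\cap\mf t_0\cap\mf k$, so $\rk\bb M'\ge\rk\mf f-\delta$. The condition $\mf f\cap\Ad(k)\bar{\mf f}=0$ holds on a dense open subset of $\bb K$, invariant under $\bb H_c\times\sigma\bb H_c$. Thus a generic small $w\in W$ has finite stabilizer in $\bb M'$, and Lemma~\ref{lem:sphere} gives $\rk\bb M'\le c$.

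We prove (1) in general by induction on $\dim\bb G$. If $\bb H$ is not reductive, it lies in a proper parabolic subgroup $\bb P$. By Lemma~\ref{lem:gen} we may assume $\p+\bar\p=\g$ and $\codim(\h+\bar\h)=c$. Then
\[
(\h\cap\bar\p)+(\bar\h\cap\p)=(\h+\bar\h)\cap\p\cap\bar\p
\]
has codimension at most $c$ in $\p\cap\bar\p$. The image $\h_1$ of $\h\cap\bar\p$ in the reductive quotient of $\p\cap\bar\p$ thus has $c(\h_1)\le c$. This quotient has the same $\ell$ and $\delta$ as $\g$. Hence $\rk\h\ge\rk\h_1\ge\ell-\delta-c$.
\end{proof}

\subsection{Compact tori in the hull}
We use the following elementary fact:
\begin{equation}\label{eq:irr}
\text{a proper irreducible subalgebra of $\mf{sl}(m,\C)$ has rank at most $m/2$.}
\end{equation}
Indeed, a nontrivial irreducible module of a simple algebra of rank $r$ has dimension at least $2r$, except for the standard module of $\mf{sl}(r+1,\C)$ and its dual. For a tensor product of modules of dimensions $m_1,m_2\ge2$, the rank is at most $m_1+m_2-2\le m_1m_2/2$.

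\begin{prop}\label{prop:torus}
Every maximal $CR$ structure $\q$ is conjugate to a maximal $CR$ structure whose hull contains a compact torus of $\bb G_0$ of dimension at least $\ell-4\delta-3\ep$.
\end{prop}
\begin{proof}
We use induction on $\dim\bb G$. Suppose that $\q$ lies in a proper balanced $\p$. We may assume $\p+\bar\p=\g$. Apply the induction hypothesis to $\q\cap\lv$, where $\lv=\p\cap\bar\p$, and let $x\in\bb L$ be the conjugating element. Then $\Ad(x)\q\cap\g_0=\Ad(x)(\q\cap\lv)\cap\lv_0=0$, and $\Ad(x)\q$ has the required property.

Suppose now that $\q$ lies in no proper balanced parabolic subalgebra. We shall find the torus in the center of $\bb G_0$. Apply \eqref{eq:min} to the hull. Then $\p$ is conjugate to a $\p_I$ with $I\cup\nu I=\Pi$.

Call a simple ideal of $\g_0$ \emph{large} if its rank exceeds three times its fundamental rank. By inspection of the diagram involutions, a large ideal is either of inner type, or an outer form of $\mathrm D_m$ with $m\ge4$, of fundamental rank one. Let $\g_i$ ($i\ge1$) be the complexifications of the large ideals and $\delta_i$ their fundamental ranks. Put $\lv_i=[\lv,\lv]\cap\g_i$. Either $\lv_i=\g_i$, or $\lv_i=\mf{sl}(m,\C)\subset\mf{so}(2m,\C)=\g_i$ and $\delta_i=1$.

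Let $\h_i,\s_i$ be the projections of $\h,\s$ to $\g_i$. Put $c_i=c(\h_i)$, computed in $\g_i$, and $\mf f_i=\s\cap\g_i\subset\q$. By \eqref{eq:hull}, $\sum c_i\le\ep$. We claim that
\begin{equation}\label{eq:loc}
\rk\mf f_i+(\rk\g_i-\rk\lv_i)\le2\delta_i+c_i+(\rk\lv_i-\rk\s_i).
\end{equation}
If $\lv_i=\g_i$, then $\h_i=\s_i$ and Proposition~\ref{prop:rank}(2) applies. If $\s_i=\lv_i=\mf{sl}(m,\C)\neq\g_i$, then $\mf f_i=0$ because $m^2-1>\frac12\dim\g_i$. In the remaining case \eqref{eq:irr} gives $\rk\mf f_i\le\rk\s_i\le m-\rk\s_i$. This proves the claim.

Set $\g'=\bigoplus\g_i$, $\lv'=\bigoplus\lv_i$, $\delta'=\sum\delta_i$ and $\mf f=\s\cap\g'$. Let $\s'$ be the projection of $\s$ to $\g'$. The projection of $\h$ to $\g'$ has rank at most $\rk\s'+\rk\g'-\rk\lv'$. So Proposition~\ref{prop:rank}(1) gives
\[
\rk\lv'-\rk\s'\le\delta'+\ep .
\]
A simple ideal of $\mf f$ lying in no $\mf f_i$ projects injectively to at least two of the $\s_i$. Hence
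\[
\textstyle\sum\rk\s_i\ge\rk\s'+\rk\mf f-\sum\rk\mf f_i .
\]
Summing \eqref{eq:loc} and using these two inequalities, we get
\begin{equation}\label{eq:glob}
\rk\mf f+\rk\g'-\rk\lv'\le3\delta'+2\ep .
\end{equation}

Let $\z_+$ be the complexification of $\z(\g_0)\cap\mf k$. The definition of large ideals gives $\rk\g'+\dim\z_+\ge\ell-3(\delta-\delta')$. Let $\mf t_1$ be a Cartan subalgebra of $\mf r$. By Proposition~\ref{prop:rank}(1),
\[
\dim\big(\mf t_1\cap(\g'\oplus\z_+)\big)\ge\ell-3(\delta-\delta')-\delta-\ep .
\]
Since $\mf t_1\subset\s\oplus\z(\lv)$, this intersection projects, in $\g'$, into $(\mf t_1\cap\mf f)\oplus\z(\lv\cap\g')$. The dimension of that space is the left side of \eqref{eq:glob}. Therefore $\dim(\mf t_1\cap\z_+)\ge\ell-4\delta-3\ep$. Finally, every algebraic subtorus of the complexification of a compact torus is the complexification of a compact subtorus.
\end{proof}

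\subsection{The reduction theorem}

\begin{thm}\label{thm:red}
Let $\g_0$ be reductive, of fundamental rank $\delta$. Every maximal $CR$ structure $\q$ on $\g_0$ is induced from a Levi subalgebra of semisimple rank at most $9\delta+6\ep$.
\end{thm}
\begin{proof}
Put $e=4\delta+3\ep$. As \eqref{eq:ind} is invariant under conjugation, we may assume that the hull contains a compact torus of $\bb G_0$ of dimension at least $\ell-e$. Let $\mf c$ be its complexified Lie algebra, and choose $\mf r\supset\mf c$ in \eqref{eq:min}. The algebraic subalgebra $\mf c\cap\s$ of $\mf c$ is $\sigma$-stable and lies in $\q$, so it is zero. Hence $\rk\s\le e$, and the $\sigma$-stable subalgebra $\mf c'=\mf c\cap\z(\mf r)\subset\z(\lv)$ has dimension at least $\ell-2e$.

Decompose $\g$, $\q$ and $\n$ into weight spaces for $\mf c'$. We have $\sigma\g(\lambda)=\g(-\lambda)$. So $\q(\lambda)\oplus\sigma\q(-\lambda)$ has in $\g(\lambda)$ a codimension which is the same for $\lambda$ and $-\lambda$. The sum of all these codimensions is $\ep\le1$. Thus, for $\lambda\ne0$,
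\[
\dim\q(\lambda)+\dim\q(-\lambda)=\dim\g(\lambda)=\dim\n(\lambda)+\dim\n(-\lambda).
\]
Since $\q(\pm\lambda)\subset\n(\pm\lambda)$, we obtain $\q(\lambda)=\n(\lambda)$ for all $\lambda\ne0$.

Choose a Cartan subalgebra of $\lv$ and a Borel subalgebra of $\p$ containing it. Let $\Sigma$ be the set of simple roots vanishing on $\mf c'$. Then $\p\subset\p_\Sigma$ and $|\Sigma|\le2e$. The positive root spaces on which $\mf c'$ acts nontrivially lie in $\q$. The subalgebra they generate is normalized by all positive root spaces, and contains $\g^\alpha$ for $\alpha\in\Pi\setminus\Sigma$. Hence it contains $\n_\Sigma$. So \eqref{eq:ind} holds for $\p_{\Sigma\cup\nu\Sigma}$, and $|\Sigma\cup\nu\Sigma|\le2e+\delta$.
\end{proof}

\section{Groups of outer type}

\subsection{Complex structures on the orthogonal groups}
Theorem~\ref{thm:inner} covers $\mf{so}(p,q)$ unless $p$ and $q$ are both odd. Let then $\g_0=\mf{so}(p,q)$, with $p,q$ odd, $p+q=2n$, and $n$ even. Here $\delta=1$ and $\ep=0$. The simple roots are
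\[
\alpha_i=e_i-e_{i+1}\ \ (i\le n-2),\qquad\gamma=e_{n-1}-e_n,\qquad\gamma'=e_{n-1}+e_n,
\]
and $\nu$ exchanges $\gamma$ and $\gamma'$. The real form of $\s_\gamma\oplus\s_{\gamma'}$ is $\mf{sl}(2,\C)$. We introduce two more types of induced structures, in which $\gamma$ and $\gamma'$ may also be exchanged.

\emph{Type} III. Take $\lv=\s_\gamma\oplus\s_{\gamma'}\oplus\mf{gl}(n-2,\C)$, with real form $\mf{sl}(2,\C)\oplus\mf u(a,b)$. Given a complex structure $\q'$ on $\mf u(a,b)$ and a homomorphism $\rho:\q'\to\s_{\gamma'}$, induce from
\[
\{(A,\rho(Z),Z)\mid A\in\s_\gamma,\ Z\in\q'\}.
\]

\emph{Type} IV. Take $\lv=\s_\gamma\oplus\s_{\gamma'}\oplus\s_{\alpha_i}\oplus\z$, where $i\le n-3$ and $\z$ is the center. Identify the first two summands with the third, in any way for which $\sigma(A,B,C,Z)=(\bar B,\bar A,\bar C,\bar Z)$. Given a complex structure $\q'$ on $(\s_{\alpha_i}\oplus\z)_0$, induce from
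\[
\{(A,B,A,Z)\mid A\in\s_{\alpha_i},\ (B,Z)\in\q'\}.
\]

Both subalgebras have half the dimension of $\lv$. Their real elements correspond bijectively to those of $\q'$, so they are complex structures. In both cases $\q'$ is of type 0, by Theorem~\ref{thm:inner}.

\begin{thm}\label{thm:so}
For $p,q$ odd and $p+q\equiv0\pmod 4$, the left invariant complex structures on $\bb{SO}(p,q)$ are exactly those of types $0$, $\mathrm I$, $\mathrm{II}$, $\mathrm{III}$, $\mathrm{IV}$. In types $\mathrm I$ and $\mathrm{II}$ one has $\alpha\in\{\gamma,\gamma'\}$, and in type $\mathrm{II}$ also $\beta=\alpha_{n-2}$.
\end{thm}
\begin{proof}
The last assertion holds because $\m+\bar\m=\mf t$. By Proposition~\ref{prop:solv}, we need only consider a non solvable $\q$. Apply \eqref{eq:min} to its hull, with $\p=\p_I$. We claim that, up to exchanging $\gamma$ and $\gamma'$, one of the following holds:
\begin{enumerate}
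\item[(a)] $\h$ is conjugate to an $\h_{\alpha,\beta}$ with $\nu\beta=\beta$;
\item[(b)] $I=\{\gamma\}$, and $\mf d$ contains the nilradical $\n_1$ of the standard parabolic subalgebra with Levi factor $\mf{gl}(n-2,\C)\oplus\mf{so}(4,\C)$;
\item[(c)] $I=\{\alpha_i,\gamma\}$ with $i\le n-3$, and $\h=\s\oplus\z(\lv)\oplus\n$, where $\s$ is a diagonal of $\s_{\alpha_i}\oplus\s_\gamma$.
\end{enumerate}

Let us first deduce the theorem. In case (a), $\h$ lies in some $\p_\beta$ containing an adapted Borel subalgebra, and $\h=e^{\ad X}\h_{\alpha,\beta}$ with $X\in\g^\alpha\oplus\g^{\alpha+\beta}$. The centralizer of $X$ in $\s_\beta$ lies in $\mf d$, so it is a line that is not $\sigma$-stable. Hence $X$ is a lowest weight vector for a suitable adapted Borel subalgebra of $\p_\beta$. With this choice $X\in\g^\alpha$, and $\q$ is of type II with $\m=\q\cap\ker\alpha$.

In case (b), $\q$ is induced from a subalgebra $\s_\gamma\oplus\q''$, with $\q''\subset\s_{\gamma'}\oplus\mf{gl}(n-2,\C)$. No nonzero element of $\q''$ has a real second component. So $\q''$ is a graph, as in type III. In case (c), $\q$ is induced from $\s\oplus\q'$, with $\q'\subset\s_{\gamma'}\oplus\z$. Identifying the simple summands by means of $\s$ and $\sigma$ gives type IV.

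The claim is invariant under conjugation. By Lemma~\ref{lem:gen} we may prove it for $\g_0=\mf{so}(2n-1,1)$, where all imaginary roots are compact. We have $\h+\bar\h=\g$, and $\rk\h\ge n-1$ by Proposition~\ref{prop:rank}.

\smallskip
\emph{Step 1. Let $\tilde\p=\p_{I\cup\{\gamma,\gamma'\}}=\tilde\lv\oplus\tilde\n$. If $\mf u\subset\tilde\n$, then $\mf u=\tilde\n$.}

The group $\tilde{\bb L}_0$ has an open orbit in $\tilde{\bb P}/\bb H$. After conjugating $\bb R$ into $\tilde{\bb L}$, it thus has one in $\tilde{\bb L}\times_{\bb R}V$, where $V=\tilde\n/(\mf u+[\tilde\n,\tilde\n])$. Embed $V$ as an $\bb R$-submodule of the $\tilde{\bb L}$-stable complement of $[\tilde\n,\tilde\n]$ in $\tilde\n$. This complement is a sum of inequivalent irreducible modules, one for each simple root outside $\tilde\lv$. These roots are fixed by $\nu$. So, if $\kappa$ is the Killing form, the summands are nondegenerate and mutually orthogonal for the Hermitian form $\kappa(X,\bar Y)$.

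The function $[x,v]\mapsto\kappa(xv,\overline{xv})$ is real analytic and $\tilde{\bb L}_0$-invariant. It is therefore constant, hence zero. The elements $\sigma(x)^{-1}x$ are Zariski dense, so $\kappa(xv,\bar v)=0$ for all $x\in\tilde{\bb L}$. The span of $\tilde{\bb L}v$ is nondegenerate, so $v=0$. Thus $V=0$ and $\mf u=\tilde\n$.

\smallskip
\emph{Step 2. The case $\nu I=I$.}

Suppose $\gamma,\gamma'\in I$. By Step 1, $\mf u=\n$, so we can take $\lv=\p\cap\bar\p$. Then $[\lv,\lv]=\s\oplus\bar\s$. Proposition~\ref{prop:rank} gives $\rk\s\le1$ and $\rk[\lv,\lv]\le2$. So $\s$ and $\bar\s$ are diagonals of $\s_\gamma\oplus\s_{\gamma'}$. Two diagonals always meet nontrivially, a contradiction.

Suppose $\gamma,\gamma'\notin I$, and let $\lv_0=\p\cap\g_0$. Then $\lv_0\cap\mf k$ has codimension one in $\lv_0$ and contains $[\lv_0,\lv_0]$. From $\g=\mf k+\p$ and $\p=\lv_0+\h$, we see that $\mf k+\h$ has real codimension at most one. Also $\mf k\cap\mf d\subset[\lv_0,\lv_0]\cap\mf d=0$. Lemma~\ref{lem:cpt} gives (a), with $I=\{\beta\}$.

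\smallskip
\emph{Step 3. The case $\gamma\in I$, $\gamma'\notin I$.}

Here $\lv\simeq\mf{gl}(k_1)\oplus\dots\oplus\mf{gl}(k_r)\oplus\mf{gl}(k)$, with $k\ge2$. Put $\lv_1=\bigoplus\mf{sl}(k_j)$. Reading off the roots of $\p\cap\bar\p$, the identity component of $\bb P\cap\bb G_0$ is
\[
\bb P_0=(\bb C\times\bb A)\ltimes\bb E,\qquad\bb C=\bb U(k_1)\times\dots\times\bb U(k_r)\times\bb U(k-1).
\]
The group $\bb A\simeq\R_+$ rescales the vector $v\in\C^k$ of weight $e_n$. The unipotent group $\bb E$ has the roots $e_n\pm e_j$, for $n-k<j<n$. It acts on $\C^k$ by the maps $x\mapsto x+\xi(x)v$, for all $\xi\in(\C^k)^*$ with $\xi(v)=0$.

Let $\bb H\subset\bb H'\subset\bb{RN}$ be an algebraic subgroup, and let $\bb M$ be the identity component of $\bb P_0\cap\bb H'$. The orbits of the base points under $\bb P_0$ in $\bb P/\bb H'$, and under $\bb M$ in the affine space $\bb H'/\bb H$, are open. We have
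\begin{equation}\label{eq:aff}
\bb M\subset\bb C\ltimes\bb E\ \Longrightarrow\ \bb M\text{ is solvable and }\dim_\R\bb H'/\bb H\le\dim(\bb M\cap\bb E).
\end{equation}
Indeed, real unipotent groups have closed orbits in affine varieties \cite{Bi}, and so do their compact extensions. Thus $\bb M$ is transitive on $\bb H'/\bb H$. This space is contractible, so the isotropy contains a maximal compact subgroup of $\bb M$. That subgroup is abelian, because $\h\cap\g_0$ is. Note that \eqref{eq:aff} gives $\bb H=\bb H'$ when $\bb M$ is compact.

\smallskip
(i) \emph{Suppose $\mf r=\lv$.} As $\bb P_0$ is not abelian, $\mf u\ne\n$. The module $\n/[\n,\n]$ is a sum of inequivalent irreducible modules $V_\alpha$, for $\alpha\in\Pi\setminus I$. So $\mf u$ lies in the kernel $\n'$ of the projection to some $V_\alpha$.

If $\alpha=\gamma'$, then $\n'=\tilde\n$, and $\mf u=\tilde\n$ by Step 1. So $\q\cap\tilde\lv$ contains the $\sigma$-stable ideal $\lv_1$ and a copy of $\mf{sl}(k)$ in $\mf{so}(2k)$. This forces $\lv_1=0$ and, by dimension, $k=2$. Thus (b) holds.

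If $\alpha\ne\gamma'$, take $\bb H'=\bb{RN}'$. Then $\bb P_0$ acts linearly on $\bb P/\bb H'\simeq V_\alpha$. It cannot act through a compact group, so $V_\alpha=\operatorname{Hom}(\C^k,\C^{k_r})$. A map $\varphi$ in the open orbit has $\varphi(v)\ne0$. The norm of the induced map $\C^k/\C v\to\C^{k_r}/\C\varphi(v)$ is $\bb P_0$-invariant, so $k_r=1$. The stabilizer of $\varphi$ is then compact and contains a conjugate of $[\bb C,\bb C]$. By \eqref{eq:aff}, $\bb C$ is abelian and $\bb H=\bb H'$. Hence $\h$ is conjugate to $\h_{\alpha_{n-2},\gamma}$. Within the Levi subgroup of type $\mathrm A_2$ this is conjugate to $\h_{\gamma,\alpha_{n-2}}$, and (a) holds.

\smallskip
(ii) \emph{Suppose $\s=[\lv,\lv]$ and $\mf r\ne\lv$.} Take $\bb H'=\bb{RN}$, so that $\bb P/\bb H'\simeq\C^*$. Since there is an open orbit, $\bb A$ acts by non unitary scalars. So $[\bb C,\bb C]\subset\bb M\subset\bb C\ltimes\bb E$. By \eqref{eq:aff}, $I=\{\gamma\}$ and $\dim\n/\mf u\le1$. Hence $\mf d\supset[\s,\n]$. As $\n_1$ is generated by two dimensional irreducible $\s$-modules, (b) holds.

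\smallskip
(iii) \emph{Suppose $\s\ne[\lv,\lv]$.} In type $\mathrm A$, a proper semisimple subalgebra has smaller rank. So $\rk\s=\rk[\lv,\lv]-1$ and $\z(\lv)\subset\mf r$. By Proposition~\ref{prop:rank}(1) for the compact form of $\lv_1$, with $c=0$, the algebra $\s$ projects onto $\lv_1$. Let $\s_2$ be its projection to $\mf{sl}(k)$, and take $\bb H'=\bb{RN}$.

If $\s_2=\mf{sl}(k)$, the rank condition gives $k=2$. It also shows that $\s$ is the sum of a diagonal of some $\s_{\alpha_i}\oplus\s_\gamma$ and of the other simple ideals of $\lv_1$. The image of $\bb M$ in the last factor $\bb{PGL}(2,\C)$ is then compact, being isomorphic to its image in the factor of $\alpha_i$. So $\bb M$ is compact, and it contains conjugates of the other simple factors of $\bb C$. Now \eqref{eq:aff} gives (c).

If $\s_2\ne\mf{sl}(k)$, then $\rk\s_2=k-2$, so $k\le4$ by \eqref{eq:irr}. Thus $\s_2$ is $\mf{so}(3)$, $\mf{so}(4)$ or $\mf{sp}(4)$. The image of $\bb P_0$ in $\bb{PGL}(k,\C)$ has dimension $k^2$, which must be at least $2(k^2-1-\dim\s_2)$. This leaves $\mf{sp}(4)$, and the image of $\bb M$ has dimension $16-10=6$. Now $\bb M$ preserves a symplectic form on $\C^4$ up to scalars, and acts unitarily on $v^\perp/\C v$ and on $\C^4/v^\perp$. So it acts unitarily on $\C v$, that is, $\bb M\subset\bb C\ltimes\bb E$. The group $\bb M\cap\bb E$ consists of symplectic transvections along $v$, and has real dimension at most $2$. By \eqref{eq:aff}, $\bb M$ is solvable, so its image has dimension at most $\rk\bb U(3)+2=5$. This contradiction proves the claim.
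\end{proof}

\begin{exam}
On the sum of $\delta$ copies of $\mf{so}(7,1)$ and $\ep$ copies of $\mf{su}(4)$, take structures of type IV on the former and of type II on the latter. In type IV, a balanced parabolic subalgebra of $\lv$ containing the diagonal is all of $\lv$. In type II, the structure on $\mf u(3)$ is reductive, so it is not induced from a smaller Levi subalgebra. The least $\p$ in \eqref{eq:ind} thus has semisimple rank $3\delta+2\ep$. So the bound of Theorem~\ref{thm:red} is within a factor $3$ of the best possible.
\end{exam}

\subsection{Wild series}
The following construction rests on the correspondence of Hassett and Tschinkel \cite{HT} between local algebras and additive actions on projective spaces.

\begin{thm}\label{thm:wild}
Let $\g_0$ be semisimple. Suppose that its Dynkin diagram has a subdiagram $J$ of type $\mathrm A_{k-1}$ which is disjoint from $\nu J$ and not joined to it. To each commutative local $\C$-algebra $\Lambda$ of dimension $k$ with $(\operatorname{rad}\Lambda)^2\ne0$ one can attach a maximal $CR$ structure $\q_\Lambda$, in such a way that $\q_\Lambda$ and $\q_{\Lambda'}$ are equivalent under $\operatorname{Aut}(\g_0)$ if and only if $\Lambda\simeq\Lambda'$.
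\end{thm}
\begin{proof}
Let $\p=\p_{J\cup\nu J}$. Then $\lv=\mf{sl}(k,\C)\oplus\mf{sl}(k,\C)\oplus\z$, with $\sigma(A,B,Z)=(\bar B,\bar A,\bar Z)$. Fix a maximal $CR$ structure $\m$ on $\z_0$. Identify $\Lambda$ with $\C^k$ so that $1$ is the first basis vector. Let $\mf e\subset\mf{sl}(k,\C)$ be the stabilizer of the line $\C1$. Let $\mf a_\Lambda$ consist of the multiplications by elements of $\operatorname{rad}\Lambda$. Then $\mf{sl}(k,\C)=\mf a_\Lambda\oplus\mf e$ and $\bar{\mf e}=\mf e$. So $\mf a_\Lambda\oplus\mf e\oplus\m$ is a maximal $CR$ structure on $\lv_0$. Let $\q_\Lambda$ be the induced one. Isomorphic algebras give structures that are conjugate under $\bb L_0$.

For $\q_\Lambda$, the least parabolic subalgebra satisfying \eqref{eq:ind} is $\p$. Indeed, a smaller one would meet the second copy of $\mf{sl}(k,\C)$ in $\mf e$. Being balanced, it would meet the first in a maximal parabolic subalgebra with nilradical of dimension $k-1$. This nilradical would be $\mf a_\Lambda$, giving $(\operatorname{rad}\Lambda)^2=0$.

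An automorphism of $\g_0$ taking $\q_\Lambda$ to $\q_{\Lambda'}$ therefore preserves $\p$ and $\lv$. It does not exchange the two simple ideals of $\lv$, as $\dim\mf a_\Lambda\ne\dim\mf e$. So $\mf a_\Lambda$ is similar to $\mf a_{\Lambda'}$ or to its transpose. The unital associative algebras that they generate, namely $\Lambda$ and $\Lambda'$, are then isomorphic.
\end{proof}

The hypothesis holds for $\mf{sl}(n,\R)$ with $n\ge2k$, for $\mf{sl}(n,\mathbb H)$ with $n\ge k$, and for the complex classical algebras of rank at least $k$. By \cite{BLS}, classifying the commutative local algebras with $(\operatorname{rad}\Lambda)^3=0$ and $\dim(\operatorname{rad}\Lambda)^2=3$ is \emph{wild}: it contains the classification of pairs of matrices up to simultaneous similarity. Thus we obtain

\begin{cor}
For each of the series $\mf{sl}(n,\R)$, $\mf{sl}(n,\mathbb H)$, $\mf{sl}(n,\C)$, $\mf{so}(n,\C)$, $\mf{sp}(2n,\C)$, the classification of maximal $CR$ structures up to automorphisms is wild.\qed
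\end{cor}

\begin{thebibliography}{99}

\bibitem{Ak} D.~Akhiezer, \emph{Equivariant completions of homogeneous algebraic varieties by homogeneous divisors}, Ann. Global Anal. Geom. \textbf{1} (1983), 49--78.

\bibitem{AMN} A.~Altomani, C.~Medori, and M.~Nacinovich, \emph{On homogeneous and symmetric $CR$ manifolds}, arXiv:0910.4531.

\bibitem{AHR} H.~Azad, A.~Huckleberry, and W.~Richthofer, \emph{Homogeneous CR-manifolds}, J. Reine Angew. Math. \textbf{358} (1985), 125--154.

\bibitem{BLS} G.~Belitskii, R.~Lipyanski, and V.~V. Sergeichuk, \emph{Problems of classifying associative or Lie algebras and triples of symmetric or skew-symmetric matrices are wild}, Linear Algebra Appl. \textbf{407} (2005), 249--262.

\bibitem{Bi} D.~Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. (2) \textbf{93} (1971), 459--475.

\bibitem{BJ} G.~Bor and H.~Jacobowitz, \emph{Left-invariant CR structures on 3-dimensional Lie groups}, arXiv:1909.08160.

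\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, second ed., Springer-Verlag, New York, 1991.

\bibitem{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I}, Invent. Math. \textbf{12} (1971), 95--104.

\bibitem{CK} J.-Y. Charbonnel and H.~Ouna\"ies Khalgui, \emph{Classification des structures CR invariantes pour les groupes de Lie compacts}, J. Lie Theory \textbf{14} (2004), 165--198.

\bibitem{FGM} A.~Fino, G.~Grantcharov, and A.~Mainenti, \emph{$p$-K\"ahler structures on fibrations and reductive Lie groups}, arXiv:2601.21849.

\bibitem{HT} B.~Hassett and Yu.~Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb G_a^n$}, Internat. Math. Res. Notices (1999), no.~22, 1211--1230.

\bibitem{JJNW} H.~Jacobowitz, M.~R. Jahnke, V.~Novelli, and K.~Wehler, \emph{Cohomology of CR structures on compact Lie groups}, arXiv:2606.12377.

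\bibitem{Kn} A.~W. Knapp, \emph{Lie groups beyond an introduction}, second ed., Birkh\"auser, Boston, 2002.

\bibitem{KM} J.~Kwong and A.~Mainenti, \emph{Invariant complex structures on $\mathrm{SL}(2,\C)$}, arXiv:2607.20024.

\bibitem{Mo} G.~D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{Sa} T.~Sasaki, \emph{Classification of invariant complex structures on $\mathrm{SL}(3,\R)$}, Kumamoto J. Sci. (Math.) \textbf{15} (1982), 59--72.

\bibitem{Sn} D.~M. Snow, \emph{Invariant complex structures on reductive Lie groups}, J. Reine Angew. Math. \textbf{371} (1986), 191--215.

\bibitem{Wo} J.~A. Wolf, \emph{The action of a real semisimple group on a complex flag manifold. I}, Bull. Amer. Math. Soc. \textbf{75} (1969), 1121--1237.

\end{thebibliography}
\end{document}
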